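\documentclass[conference,onecolumn]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm,bm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathrm{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\so}{\mathrm{o}}
\newcommand{\lo}{\mathrm{O}}
\newcommand{\ep}{\epsilon}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bmX}{\bm{X}}
\newcommand{\bmY}{\bm{Y}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\idx}[1]{\mathbf{1}[#1]}
\newcommand{\PRC}{P_{\mathrm{RC}}}
\newcommand{\Rc}{R_{\mathrm{crit}}}

\title{A Short Proof of the Exact Asymptotics\\
for the Random Coding Error Probability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\allowdisplaybreaks[3]

\begin{abstract}
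Honda determined the error probability of random codes on a nonsingular
memoryless channel at a fixed rate, up to a factor that tends to one.
This paper gives a short proof of his theorem.
We write the error probability exactly as an integral over a likelihood
threshold, in which neither the sent codeword nor ties appear.
The integral is then evaluated by one elementary Fourier estimate and the
ordinary central limit theorem.
No Edgeworth expansion, large deviation theorem or bivariate local limit
theorem is used, and the moment conditions of the original theorem are not
needed.
One constant in the original statement, for lattice channels at and below the
critical rate, is incorrect; we obtain the value given in Honda's later work.
\end{abstract}

\section{Introduction}
At a fixed rate $R$, the error probability of a random code decays
exponentially in the block length $n$, with exponent $E_r(R)$
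\cite{gallager_book}.
The exponent leaves a subexponential factor undetermined.
To approximate a small error probability with a vanishing relative error, one
has to find this factor together with its constant.

The factor was studied by Dobrushin \cite{dobrushin} for strongly symmetric
channels and by Gallager \cite{gallager_tight} below the critical rate.
Altu\u{g} and Wagner \cite{altug} and Scarlett et al.~\cite{scarlett13} gave
upper bounds of the correct order for discrete channels.
Saddlepoint approximations of the random coding union bound are developed in
\cite{scarlett14,font}.

Honda \cite{honda15} found the asymptotics of the error probability itself at
every rate below the mutual information, for general alphabets and under a
strongly nonlattice condition.
His proof has two stages.
The first approximates the error probability given the sent and received
sequences.
It uses an estimate of the effect of ties, Edgeworth expansions for
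non-identically distributed summands, and Cram\'er's theorem in a Banach space
to discard atypical sequences.
The second stage averages the result by a bivariate Edgeworth expansion, which
requires bounds on the oscillation of the integrand.
In \cite{honda17} Honda removed the strongly nonlattice condition.
That paper keeps the first stage and carries out the second with bivariate
local limit and Berry--Esseen theorems and an equidistribution argument.
These are the only proofs that we know.

In this paper we give a direct proof that needs neither stage.
The main point is to avoid conditioning on the sent codeword.
The probability of correct decoding is $1/M$ times the expected maximum of the
$M$ likelihood ratios, and this expectation is an integral over a threshold.
The threshold is an integration variable, so we can simply shift it to the
place where errors occur.
In \cite{honda15,honda17} its role is played by a random quantity whose
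distribution has to be resolved on a fine scale, and this is why refined
bivariate approximations are needed there.
After the shift we need only one local estimate, for a one-dimensional tail
probability given the output.
It is enough to prove it in mean square, so no atypical sequences have to be
discarded.

The individual tools are classical.
Other exact formulas for the random coding error probability appear in
\cite{ppv,elkayam}.
The tilted output distribution goes back to \cite{sgb}, and the tilting of a
tail probability to \cite{bahadur}; the latter is applied given the output in
\cite{scarlett13}.
Our local estimate follows the Fourier proof of the local limit theorem
\cite{feller,stone}, with the smoothing removed by monotonicity as in the
Wiener--Ikehara theorem \cite{korevaar}.
Taking a second moment by means of two conditionally independent copies is a
familiar device for random walks in random environments \cite{bolthausen}.

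\section{Preliminary}
We keep the setting of \cite{honda15}.
The memoryless channel $W$ has arbitrary alphabets, the input distribution
$P_X$ is fixed, and $(X,Y)$ is an input-output pair with law $P$.
Each $W(\cdot|x)$ has a density $\nu(x,\cdot)$ with respect to the output
marginal $P_Y$, and
\[
L=\log\nu(X,Y)
\]
has finite mean $I(X;Y)$.
The symbol $\E_{X'}$ integrates over an independent $X'\sim P_X$, so that
$\E_{X'}[\nu(X',y)]=1$ for almost every $y$.
Bold letters denote $n$ independent copies, and
$\nu(\bm{x},\bm{y})=\prod_i\nu(x_i,y_i)$.

Fix $0<R<I(X;Y)$ and integers $M=M_n\ge2$ with $M\e^{-nR}\to1$.
The code consists of $M$ independent codewords with law $P_X^n$.
We write $\PRC(n)$ for the error probability of maximum likelihood decoding,
averaged over the code and a uniform message, when ties are resolved at random.

\subsection{Error Exponent}
For $0<\lambda<1$ and $\alpha>0$ let
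\[
\kappa_y(\lambda)=\log\E_{X'}[\nu(X',y)^\lambda],\qquad
Z(\lambda)=\kappa_Y(\lambda)-\lambda L,\qquad
\Lambda(\alpha)=\log\E\bigl[\e^{\alpha Z(1/(1+\alpha))}\bigr].
\]
Then $-\Lambda$ is Gallager's function \cite[Ch.~5]{gallager_book}; $\Lambda$
is convex, with slope $-I(X;Y)$ at the origin.
The exponent and the critical rate are
\[
E_r(R)=-\min_{0<\alpha\le1}\{\alpha R+\Lambda(\alpha)\},\qquad
\Rc=-\Lambda'(1).
\]
Let $\rho$ be the minimizer and $\eta=1/(1+\rho)$.
Thus $\rho<1$ if $R>\Rc$ and $\rho=1$ otherwise, and
\begin{equation}
M^\rho\e^{n\Lambda(\rho)}=(1+\so(1))\,\e^{-nE_r(R)}.\label{exponent}
\end{equation}

Define $P_\rho$ by $\rd P_\rho/\rd P=\e^{\rho Z(\eta)-\Lambda(\rho)}$.
We write $\E_\rho$ for the expectation under $P_\rho$ and under its products.
Let $\mu_i=\E_\rho[Z^{(i)}(\eta)]$ for $i=0,1,2$, and let
$\Sigma_{01}=(\sigma_{ij})_{i,j\in\{0,1\}}$ be the covariance matrix of
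$(Z(\eta),Z'(\eta))$ under $P_\rho$.
Lemma~\ref{lem_tilt} below shows that these are finite and that
$\mu_0=\Lambda'(\rho)$.
Hence the optimality of $\rho$ reads
\begin{equation}
\mu_0=-R\quad\text{if }R\ge\Rc,\qquad
\mu_0<-R\quad\text{if }R<\Rc.\label{drift}
\end{equation}
As in \cite{honda15}, the channel is assumed throughout to be nonsingular,
that is, $\mu_2>0$.

\subsection{Lattice and Nonlattice Distributions}
Let $L'$ be a conditionally independent copy of $L$ given $Y$.
The \emph{span} $h$ of $\nu$ is the largest $h>0$ such that $L-L'\in h\bbZ$
almost surely, and $h=0$ if there is none.
This restates \cite[Def.~1]{honda15}.
At $h=0$, expressions in $h$ are read as their limits as $h\downarrow0$.

A random vector $\zeta$ is \emph{strongly nonlattice} if
$|\E[\e^{\im\langle t,\zeta\rangle}]|<1$ for every $t\ne0$; in dimension one
we just say \emph{nonlattice}.
If $(Z(\eta),Z'(\eta))$ is strongly nonlattice, then $Z(\eta)$ is nonlattice.
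These notions depend only on null sets, so they are the same under $P$ and
$P_\rho$.

\section{Main Result}
Put
\[
\psi_{\rho,h}=\frac{\Gamma(1-\rho)}{\rho}
\left(\frac{h\eta}{\e^{h\eta}-1}\right)^{1+\rho}\frac{\e^h-1}{h}
\quad(\rho<1),\qquad
C_h=\frac{h}{\e^{h/2}-1}+\frac h2.
\]

\begin{theorem}\label{thm_main}
Let $0<R<I(X;Y)$.
If both $R>\Rc$ and $h>0$, assume that $Z(\eta)$ is nonlattice.
Then
\[
\PRC(n)=(1+\so(1))\,\e^{-nE_r(R)}\times
\begin{cases}
\dfrac{\psi_{\rho,h}\,\mu_2^{(1-\rho)/2}}
{\eta^\rho(2\pi n)^{(1+\rho)/2}\sqrt{\mu_2\sigma_{00}+\rho|\Sigma_{01}|}},
&R>\Rc,\\[3ex]
\dfrac{C_h}{2\sqrt{2\pi n(\mu_2+\sigma_{11})}},&R=\Rc,\\[3ex]
\dfrac{C_h}{\sqrt{2\pi n(\mu_2+\sigma_{11})}},&R<\Rc.
\end{cases}
\]
\end{theorem}

This is \cite[Thm.~2]{honda15} under weaker hypotheses, with the correction
described in Remark~\ref{rem_constant}.
We prove it in Sections~\ref{sec_exact}--\ref{sec_second}.
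The only limit theorems that we take as known are the central limit theorem
for i.i.d.\ vectors and the continuity theorem for characteristic functions.

The first stage of \cite{honda15} is not needed for this proof, but its
conclusion is a by-product.
Let
\[
g_h(u)=1-\e^{-h\eta u/(\e^{h\eta}-1)}\,\frac{1-\e^{-h\eta u}}{h\eta u},
\]
and let $\bar Z$ be the empirical mean of $n$ independent copies of $Z$.

\begin{proposition}\label{prop_reduction}
For every $0<R<I(X;Y)$, with no nonlattice condition,
\[
\PRC(n)=(1+\so(1))\,\E\left[g_h\left(
\frac{M\e^{n(\bar Z(\eta)-\bar Z'(\eta)^2/(2\mu_2))}}{\eta\sqrt{2\pi n\mu_2}}
\right)\right].
\]
\end{proposition}
Since $g_h$ is increasing, this implies the two-sided bound of
\cite[Thm.~1]{honda15}.
The proof is in the Appendix.

\begin{remark}\label{rem_constant}
For $R\le\Rc$, \cite[Thm.~2]{honda15} has $h/(\e^{h/2}-1)$ in place of $C_h$.
The two agree if $h=0$, but for $h>0$ the printed value is incorrect.
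The last appendix of \cite{honda15} takes $\lim_{u\downarrow0}g_h(u)/u$ to be
$h\eta/(\e^{h\eta}-1)$, whereas this limit has the further term $h\eta/2$,
which is the contribution of ties.
The constant $C_h$ is the one in \cite[Thm.~1]{honda17}.
\end{remark}

\begin{remark}
The weakening of the strongly nonlattice condition is already contained in
\cite{honda17}.
Both \cite{honda15} and \cite{honda17} also impose exponential moment
conditions on derivatives of $Z$ and on its extension to complex arguments.
Theorem~\ref{thm_main} and Proposition~\ref{prop_reduction} need none of these.
\end{remark}

\section{Exact Representation}\label{sec_exact}
Define
\[
K=\kappa_Y(\eta),\qquad m=\kappa_Y'(\eta),\qquad D=\eta m-K,\qquad
S=L-m,\qquad A=K-\eta L.
\]
The first three are functions of $Y$, and
\begin{equation}
Z(\eta)=A=-D-\eta S,\qquad Z'(\eta)=-S.\label{decomp}
\end{equation}
A subscript $n$ on any of these variables, or on $L$, denotes its sum over
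the $n$ coordinates of $(\bmX,\bmY)$.

\begin{lemma}\label{lem_tilt}
Under $P_\rho$, the density of $Y$ with respect to $P_Y$ is
$\e^{(1+\rho)K-\Lambda(\rho)}$, and the conditional density of $X$ given $Y$
with respect to $P_X$ is $\e^{\eta L-K}$.
All the variables above are square integrable, and $\E_\rho[S|Y]=0$.
Moreover, if $\tau^2\ge0$ is the variance of $D$ under $P_\rho$, then
\begin{equation}
\mu_0=-\E_\rho[D]=\Lambda'(\rho),\qquad
\sigma_{11}=\E_\rho[S^2]=\mu_2,\qquad
\sigma_{00}=\tau^2+\eta^2\mu_2,\qquad
|\Sigma_{01}|=\mu_2\tau^2.\label{moments}
\end{equation}
\end{lemma}
\begin{proof}
Since $1-\rho\eta=\eta$, the density of $P_\rho$ with respect to
$P_X\times P_Y$ is
$\e^{L+\rho A-\Lambda(\rho)}=\e^{(1+\rho)K-\Lambda(\rho)}\e^{\eta L-K}$.
The last factor has $P_X$-integral one, which proves the first claim.
In particular, $m$ and $\kappa_Y''(\eta)=Z''(\eta)$ are the conditional mean
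and variance of $L$ given $Y$.

Jensen's inequality gives $K\le0$, so $K^2\e^{(1+\rho)K}$ is bounded and
$\E_\rho[K^2]<\infty$.
Also $u^\eta\log^2u\le C(1+u)$ for a constant $C$, so
\[
\E_\rho[L^2]
=\e^{-\Lambda(\rho)}\E\bigl[\e^{\rho K}\E_{X'}[\nu(X',Y)^\eta\log^2\nu(X',Y)]\bigr]
\le2C\e^{-\Lambda(\rho)}.
\]
Hence $m,D,S$ and $A$ are square integrable too.
Next, $\e^{\Lambda(\rho)}=\E[\e^{(1+\rho)\kappa_Y(1/(1+\rho))}]$, and the
derivative of the integrand in $\rho$ is $-D\e^{(1+\rho)K}$.
By the same two bounds it is bounded in $Y$, locally uniformly in $\rho>0$.
Thus $\Lambda'(\rho)=-\E_\rho[D]$.
The rest of \eqref{moments} follows from \eqref{decomp}, because $S$ is
centered and uncorrelated with $D$.
\end{proof}

For $s\in\bbR$ define two functions of $\bmY$,
\[
F(s)=P_{\bmX'}[\log\nu(\bmX',\bmY)>s],\qquad
v_n(s)=\sqrt n\,\E_\rho\bigl[\e^{-\eta(L_n-s)}\idx{L_n>s}\,\big|\,\bmY\bigr].
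\]
Then $0\le v_n\le\sqrt n$, and the conditional density in
Lemma~\ref{lem_tilt} gives
\begin{equation}
F(s)=\e^{K_n-\eta s}v_n(s)/\sqrt n.\label{tail}
\end{equation}
For $0\le u\le M$ let $H_M(u)=u-1+(1-u/M)^M$.
We have $H_M(0)=H_M'(0)=0$ and $H_M''(u)=(1-1/M)(1-u/M)^{M-2}$.
So $H_M$ is nonnegative and increasing, and the inequalities of Taylor and
Bernoulli give
\begin{equation}
\tfrac12(1-1/M)(1-u)u^2\le H_M(u)\le\min\{u,\,u^2/2\}.\label{H_bounds}
\end{equation}
As $M\to\infty$, $H_M(u)\to H(u)=u-1+\e^{-u}$ uniformly on bounded sets.

\begin{lemma}\label{lem_exact}
For every $n$,
\begin{equation}
\PRC(n)=\frac{\e^{n\Lambda(\rho)}}{M}\,
\E_\rho\int_{-\infty}^{\infty}\e^{s-(1+\rho)K_n}H_M(MF(s))\,\rd s.
\label{exact}
\end{equation}
\end{lemma}
\begin{proof}
However ties are resolved, a code $(\bm x_1,\dots,\bm x_M)$ is decoded
correctly with probability
$M^{-1}\int\max_j\nu(\bm x_j,\bm y)\,P_Y^n(\rd\bm y)$.
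Write $z=\int\e^s\idx{\log z>s}\,\rd s$ for $z\ge0$ and average over the
independent codewords.
With $\bmY\sim P_Y^n$ this gives
\[
1-\PRC(n)=\frac1M\,\E\int\e^s\bigl(1-(1-F(s))^M\bigr)\rd s,
\qquad
1=\E\bigl[\E_{\bmX'}[\nu(\bmX',\bmY)]\bigr]=\E\int\e^sF(s)\,\rd s.
\]
Subtracting, we get $\PRC(n)=M^{-1}\E\int\e^sH_M(MF(s))\,\rd s$.
Now change the law of $\bmY$ by Lemma~\ref{lem_tilt}.
\end{proof}

\section{First Normal Approximation}\label{sec_first}
In this section and the next, all distributions are taken under $P_\rho$.
We write $\|\cdot\|_2$ for the root mean square and $\|\cdot\|_\infty$ for
the supremum over a real argument.

Let $\phi$ be the normal density with mean zero and variance $\mu_2$.
If $h=0$, let $c$ be the constant function $1/\eta$.
If $h>0$, let $c$ be the function of period $h$ with
\[
c(x)=\frac{h\e^{-\eta x}}{1-\e^{-\eta h}},\qquad 0<x\le h.
\]
In both cases $c$ is bounded above and bounded away from zero.
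When $h>0$, the residue of $L_n$ modulo $h$ is almost surely determined by
$\bmY$, and hence so is $c(L_n-s)$.

\begin{lemma}\label{lem_local}
The error\footnote{The function of $s$ below is right-continuous, so the
supremum is measurable.}
\[
\ep_n=\sup_{s\in\bbR}
\left|v_n(s)-c(L_n-s)\,\phi\left(\frac{s-m_n}{\sqrt n}\right)\right|
\]
satisfies $\|\ep_n\|_2\to0$.
In particular, $\sup_sv_n(s)$ is bounded in mean square.
\end{lemma}
\begin{proof}
Let $f_n(t)=\E_\rho[\e^{\im tS_n}|\bmY]$ and
$\chi(t)=\E_\rho[|f_1(t)|^2]$.
Then $\E_\rho[|f_n(t)|^2]=\chi(t)^n$, and $\chi$ is the characteristic
function of $L-L'$, which has mean zero and variance $2\mu_2$.
The central limit theorem, applied to $L-L'$ and to $S$, gives for each $t$
\begin{equation}
\bigl\|f_n(t/\sqrt n)-\e^{-\mu_2t^2/2}\bigr\|_2^2
=\chi(t/\sqrt n)^n
-2\e^{-\mu_2t^2/2}\,\mathrm{Re}\,\E_\rho[\e^{\im tS_n/\sqrt n}]
+\e^{-\mu_2t^2}\to0.\label{second_moment}
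\end{equation}
Let $T=\pi/h$ if $h>0$, and let $T>0$ be arbitrary if $h=0$.
By the definition of the span, $\chi(t)<1$ for $0<|t|\le T$.
Since $\chi$ is continuous and $\chi(t)=1-\mu_2t^2+\so(t^2)$, there is
$\beta>0$ with $\chi(t)\le\e^{-2\beta t^2}$ on $[-T,T]$.

For a continuous function $a$ on $[-T,T]$, extended by zero, put
\[
I_n(x)=\frac{\sqrt n}{2\pi}\int a(t)f_n(t)\e^{-\im tx}\,\rd t.
\]
Rescaling $t$ and using Minkowski's inequality, we obtain
\begin{equation}
\Bigl\|\sup_x|I_n(x)-a(0)\phi(x/\sqrt n)|\Bigr\|_2
\le\frac1{2\pi}\int
\bigl\|a(t/\sqrt n)f_n(t/\sqrt n)-a(0)\e^{-\mu_2t^2/2}\bigr\|_2\,\rd t\to0.
\label{fourier}
\end{equation}
Indeed, the integrand tends to zero by \eqref{second_moment} and is at most
$\|a\|_\infty(\e^{-\beta t^2}+\e^{-\mu_2t^2/2})$.
It remains to choose $a$.

\emph{Case $h>0$.}
Take $d\in(0,h]$ with $L_n-s\in d+h\bbZ$, and let $x=s-m_n+d$.
Given $\bmY$, the sum $S_n$ lies in $x+h\bbZ$, so Fourier inversion on this
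lattice gives
\[
v_n(s)=\sqrt n\sum_{k\ge0}\e^{-\eta(d+kh)}P_\rho[S_n=x+kh\,|\,\bmY]
=\e^{-\eta d}I_n(x),\qquad
a(t)=\frac{h}{1-\e^{-(\eta+\im t)h}}.
\]
Here $\e^{-\eta d}a(0)=c(L_n-s)$.
Since $\phi$ is Lipschitz and $d\le h$, the lemma follows from
\eqref{fourier}.

\emph{Case $h=0$.}
The function $v(x)=v_n(m_n+x)$ has Fourier transform
$\int\e^{\im tx}v(x)\,\rd x=\sqrt nf_n(t)/(\eta+\im t)$.
Fix $0<\delta<1/3$, and take $T$ so large that the Fej\'er density
$J(y)=(1-\cos Ty)/(\pi Ty^2)$ has mass at most $\delta$ outside
$[-\delta,\delta]$.
By Fourier inversion, $J*v=I_n$ with $a(t)=(1-|t|/T)/(\eta+\im t)$.

The function $\e^{-\eta x}v(x)$ is nonincreasing and $\eta<1$.
Hence $v(x')-v(x)\le2\delta\|v\|_\infty$ whenever $x\le x'\le x+2\delta$.
Splitting the convolution at $|y|=\delta$, we get
\[
I_n(x+\delta)-3\delta\|v\|_\infty\le v(x)\le I_n(x-\delta)+3\delta\|v\|_\infty.
\]
Since $a(0)=1/\eta$ and $\|v\|_\infty\le\ep_n+\phi(0)/\eta<\infty$, it
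follows that
\[
(1-3\delta)\ep_n\le\sup_x|I_n(x)-a(0)\phi(x/\sqrt n)|
+\lo(n^{-1/2})+3\delta\phi(0)/\eta,
\]
where the $\lo$ term is deterministic.
Take root mean squares, let $n\to\infty$ using \eqref{fourier}, and then let
$\delta\downarrow0$.
\end{proof}

\section{Second Normal Approximation}\label{sec_second}
We now prove Theorem~\ref{thm_main} by passing to the limit in \eqref{exact}.
The symbol $\Rightarrow$ denotes convergence in distribution.

\subsection{Rates Above the Critical Rate}
Here $0<\rho<1$.
In \eqref{exact} substitute
\[
s=s_n(w)=\frac{K_n+\log(M/\sqrt n)-w}{\eta}.
\]
Then $MF(s)=\e^wv_n(s)$ by \eqref{tail}, and therefore
\begin{equation}
\PRC(n)=\frac{M^\rho\e^{n\Lambda(\rho)}}{\eta\,n^{(1+\rho)/2}}
\int_{-\infty}^\infty\e^{-(1+\rho)w}\,
\E_\rho\bigl[H_M\bigl(\e^wv_n(s_n(w))\bigr)\bigr]\,\rd w.\label{above}
\end{equation}

Fix $w$ and write $s_n=s_n(w)$.
We have $\E_\rho[D]=R$ by \eqref{drift} and \eqref{moments}, so the central
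limit theorem gives
\begin{equation}
B_n:=\frac{s_n-m_n}{\sqrt n}=\frac{nR-D_n}{\eta\sqrt n}+\so(1)\Rightarrow G,
\label{clt}
\end{equation}
where $G$ is centered normal with variance $\tau^2/\eta^2$, possibly zero.

If $h>0$, we also need the residue of $L_n-s_n$ modulo $h$.
Up to a deterministic term, $L_n-s_n$ equals $-A_n/\eta$.
Hence, for every integer $k\ne0$ and every real $t$,
\[
\bigl|\E_\rho[\e^{2\pi\im k(L_n-s_n)/h+\im tB_n}]\bigr|
=\bigl|\E_\rho[\e^{-2\pi\im kA/(\eta h)-\im tD/(\eta\sqrt n)}]\bigr|^n\to0,
\]
because the base tends to $|\E_\rho[\e^{-2\pi\im kA/(\eta h)}]|<1$.
This is the only use of the nonlattice assumption.
By the continuity theorem on $(\bbR/h\bbZ)\times\bbR$ (Weyl's criterion), the
residue and $B_n$ converge jointly to $(\Theta,G)$, where $\Theta$ is uniform
on $(0,h]$ and independent of $G$.
The function $c$ is continuous at $\Theta$ almost surely, so
Lemma~\ref{lem_local} yields
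\[
v_n(s_n)\Rightarrow V:=c(\Theta)\phi(G).
\]
For $h=0$ the same holds with $c(\Theta)=1/\eta$, directly from \eqref{clt}
and Lemma~\ref{lem_local}.

The variables $v_n(s_n(w))$ are bounded in mean square, uniformly in $n$ and
$w$.
With \eqref{H_bounds} this has two consequences.
First, the expectation in \eqref{above} tends to $\E[H(\e^wV)]$ for each $w$,
by uniform integrability.
Second, the integrand in \eqref{above} is at most a constant times
$\min\{\e^{-\rho w},\e^{(1-\rho)w}\}$.
By dominated convergence, the integral in \eqref{above} tends to
\[
\E\int\e^{-(1+\rho)w}H(\e^wV)\,\rd w
=\E[V^{1+\rho}]\int_0^\infty\frac{H(u)}{u^{2+\rho}}\,\rd u
=\frac{\Gamma(1-\rho)}{\rho(1+\rho)}\,\E[V^{1+\rho}],
\]
where we integrated by parts twice and used $H''(u)=\e^{-u}$.
By \eqref{exponent} and $\eta(1+\rho)=1$, we conclude that
\[
n^{(1+\rho)/2}\e^{nE_r(R)}\PRC(n)\to
\frac{\Gamma(1-\rho)}{\rho}\,\E[c(\Theta)^{1+\rho}]\,\E[\phi(G)^{1+\rho}].
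\]
The two moments are elementary:
\begin{align*}
\E[c(\Theta)^{1+\rho}]
&=\left(\frac{h}{\e^{h\eta}-1}\right)^{1+\rho}\frac{\e^h-1}{h}
=\frac{\rho\,\psi_{\rho,h}}{\Gamma(1-\rho)\,\eta^{1+\rho}},\\
\E[\phi(G)^{1+\rho}]
&=\frac{(2\pi\mu_2)^{-(1+\rho)/2}}{\sqrt{1+(1+\rho)\tau^2/(\eta^2\mu_2)}}
=\frac{\eta\,\mu_2^{(1-\rho)/2}}
{(2\pi)^{(1+\rho)/2}\sqrt{\mu_2\sigma_{00}+\rho|\Sigma_{01}|}}.
\end{align*}
The last equality uses \eqref{moments}.
This proves the first case of Theorem~\ref{thm_main}.

\subsection{Rates at and Below the Critical Rate}
Here $\rho=1$ and $\eta=1/2$.
Let $k_M(u)=H_M(u)/u^2$ for $u>0$, and $k_M(0)=1/2$.
By \eqref{tail}, the integrand in \eqref{exact} equals
$M^2n^{-1}v_n(s)^2k_M(MF(s))$.

Let $\calE$ be exponential with rate $\eta$ and independent of
$(\bmX,\bmY)$.
By the definition of $v_n$, the conditional density of $\xi_n=L_n-\calE$
given $\bmY$ is $\eta v_n(s)/\sqrt n$.
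So one factor $v_n$ turns the integral into an expectation:
\begin{equation}
\PRC(n)=\frac{2M\e^{n\Lambda(1)}}{\sqrt n}\,
\E_\rho[v_n(\xi_n)k_M(u_n)],\qquad
u_n=MF(\xi_n)=\frac{M\e^{A_n+\eta\calE}}{\sqrt n}\,v_n(\xi_n).\label{below}
\end{equation}

By the central limit theorem,
$(A_n-n\mu_0,S_n)/\sqrt n\Rightarrow(G_0,G_1)$.
The limit is centered normal, independent of $\calE$, with variances
$\sigma_{00}\ge\eta^2\mu_2>0$ and $\sigma_{11}$.
Since $L_n-\xi_n=\calE$ and $\xi_n-m_n=S_n-\calE$, Lemma~\ref{lem_local}
gives, jointly with this convergence,
\[
v_n(\xi_n)\Rightarrow c(\calE)\phi(G_1)>0.
\]
In particular, $\log v_n(\xi_n)$ is bounded in probability, so
\[
\frac{\log u_n}{\sqrt n}-\sqrt n(R+\mu_0)-\frac{A_n-n\mu_0}{\sqrt n}\to0
\quad\text{in probability}.
\]
By \eqref{drift}, $(\log u_n)/\sqrt n$ tends to $-\infty$ in probability if
$R<\Rc$, and converges to $G_0$ in distribution if $R=\Rc$.

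Now \eqref{H_bounds} shows that $0\le k_M(u)\le\min\{1/2,1/u\}$ and that
$k_M(u)\to1/2$ as $u\to0$ and $M\to\infty$.
Hence, jointly with the above, $k_M(u_n)\Rightarrow1/2$ if $R<\Rc$, and
$k_M(u_n)\Rightarrow\idx{G_0<0}/2$ if $R=\Rc$.
The product in \eqref{below} is bounded in mean square, so its expectation
converges.
With \eqref{exponent} we get
\[
\sqrt n\,\e^{nE_r(R)}\PRC(n)\to\E[c(\calE)]\times
\begin{cases}
\E\bigl[\phi(G_1)\idx{G_0<0}\bigr],&R=\Rc,\\
\E[\phi(G_1)],&R<\Rc.
\end{cases}
\]
The first expectation on the right is half of the second, because $\phi$ is
even and $(G_0,G_1)$ has the same law as $-(G_0,G_1)$.
Finally, $\E[\phi(G_1)]=1/\sqrt{2\pi(\mu_2+\sigma_{11})}$, and for $h>0$
\[
\E[c(\calE)]=\frac{1}{1-\e^{-\eta h}}\int_0^h\eta\e^{-\eta x}c(x)\,\rd x
=\frac h2\cdot\frac{1+\e^{-\eta h}}{1-\e^{-\eta h}}=C_h.
\]
For $h=0$ we have $c=2=C_0$.
This completes the proof of Theorem~\ref{thm_main}.\qed

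\section{Conclusion}
Honda's asymptotic formula follows from the identity \eqref{exact}, one
mean-square estimate and the central limit theorem.
The nonlattice assumption serves only to make one residue uniform, and it is
needed only for lattice channels above the critical rate.
When it fails the prefactor oscillates; that case and singular channels are
treated in \cite{honda17}.
The identity \eqref{exact} relies on maximum likelihood decoding, and we leave
open whether mismatched decoding admits an equally short analysis.

\appendix[Proof of Proposition~\ref{prop_reduction}]
This appendix is not used in the proof of Theorem~\ref{thm_main}.
Here $\E$ refers to the original law $P$.

Let $r_n=n^{-(1+\rho)/2}\e^{-nE_r(R)}$ if $\rho<1$, and
$r_n=n^{-1/2}\e^{-nE_r(R)}$ if $\rho=1$.
Then $\liminf_n\PRC(n)/r_n>0$.
For $\rho=1$ this follows from Theorem~\ref{thm_main}.
For $\rho<1$ it follows from \eqref{above}, \eqref{clt} and Fatou's lemma,
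since $v_n(s_n)\ge(\inf c)\phi(B_n)-\ep_n$.
It therefore suffices to show that $\PRC(n)$ and the expectation in the
proposition differ by $\so(r_n)$.

Following \cite{elkayam}, resolve ties by giving the codewords independent
uniform labels in $[0,1]$, the smallest label winning.
Given $(\bmX,\bmY)$ and the label $\omega$ of the sent codeword, each of the
other codewords beats it independently with probability
\[
Q=(1-\omega)F(L_n)+\omega F(L_n-).
\]
Thus $\PRC(n)=\E[1-(1-Q)^{M-1}]$.
For $0\le q\le1$ we have
\[
|(1-q)^{M-1}-\e^{-Mq}|\le q+\tfrac12Mq^2\e^{-(M-1)q}\le2q.
\]
Moreover, $Q\le\e^{A_n}$ by \eqref{tail}, so
$\E[Q]\le\E[Q^\rho]\le\e^{n\Lambda(\rho)}=\so(r_n)$.
Hence $\PRC(n)=\E[1-\e^{-MQ}]+\so(r_n)$.

Put $t_n=M\e^{A_n}/\sqrt n$.
Apply \eqref{tail} and the definition of $\ep_n$ at $s=L_n$ and as
$s\uparrow L_n$.
Since $c(0+)=c(0)+h$, this gives
\[
\bigl|MQ-(c(0)+h\omega)\,\phi(S_n/\sqrt n)\,t_n\bigr|\le\ep_nt_n.
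\]
Also $\int_0^1(1-\e^{-(c(0)+h\omega)x})\,\rd\omega=g_h(x/\eta)$.
So $\E[1-\e^{-MQ}]$ differs from the expectation in the proposition by at most
\[
\E[\min\{1,\ep_nt_n\}]
=\e^{n\Lambda(\rho)}\left(\frac{M}{\sqrt n}\right)^{\rho}
\E_\rho[\ep_n^\rho\,\theta(\ep_nt_n)],\qquad
\theta(u)=\min\{u^{-\rho},u^{1-\rho}\}.
\]
If $\rho=1$, then $\theta\le1$, and this is $\so(r_n)$ by
Lemma~\ref{lem_local}.

If $\rho<1$, condition on $\bmY$, which determines $\ep_n$; we may assume
$\ep_n>0$.
Each event $\{\e^k\le\ep_nt_n<\e^{k+1}\}$, $k\in\bbZ$, has the form
$\{s<L_n\le s+1/\eta\}$.
Its conditional probability under $P_\rho$ is therefore at most
$\e\,v_n(s)/\sqrt n\le C(1+\ep_n)/\sqrt n$ for a constant $C$.
Since $\sum_k\theta(\e^k)<\infty$, summing over $k$ gives
\[
\E_\rho[\ep_n^\rho\,\theta(\ep_nt_n)]
=\lo(n^{-1/2})\,\E_\rho[\ep_n^\rho(1+\ep_n)]=\so(n^{-1/2})
\]
by Lemma~\ref{lem_local}, and the difference is again $\so(r_n)$.\qed

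\end{document}
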